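\documentclass[aps,prappl,reprint]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\DA}{\Delta_{\mathrm{Al}}}
\newcommand{\DN}{\Delta_{\mathrm{Nb}}}
\newcommand{\GN}{G_{\mathrm{N}}}
\newcommand{\Gs}{G_{\mathrm{sg}}}
\newcommand{\GD}{\Gamma_{\mathrm{D}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Leakage-limited coherence of aluminum--niobium trilayer junctions for superconducting qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aluminum--aluminum-oxide--niobium trilayer junctions can be patterned on wafer scale and have reached qubit quality factors of one million. However, their dc subgap leakage is large, and it has not been known how much further this leakage allows coherence to improve. In this work, we bound the microwave loss due to electron tunneling in terms of dc conductances, to all orders in the barrier transparency. For hard-gap aluminum and niobium with a uniform Dynes density of states, the dissipative conductance is at most $\Gs^3/6\GN^2$, where $\Gs$ and $\GN$ are the subgap and normal-state conductances. The bound holds for every distribution of channel transparencies, and its constant is within 13\% of the best possible. For the published junctions, it gives a leakage-limited quality factor of at least $2\times10^{9}$. For arbitrary inhomogeneous niobium we derive a weaker, quadratic bound, and we show that a single leaky channel could limit the quality factor to $6\times10^6$. In the uniform case, the same dc data also imply that relaxation by quasiparticles in the aluminum is at least a thousand times slower than in a symmetric junction. The results are theoretical and concern tunneling loss only.
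\end{abstract}

\maketitle

\section{Introduction}

Subtractively patterned trilayers offer a route to qubit junctions without angle evaporation or lift-off. Their coherence has improved as deposited dielectrics have been removed from the vicinity of the junction \cite{kim,anferov}. Sethi \textit{et al.}~\cite{sethi} avoided such dielectrics altogether in their native-oxide-passivated (NAPA) Al--AlO$_x$--Nb junctions. They measured a time-averaged $T_1$ of 30~$\mu$s at $\omega/2\pi=5.17$~GHz, or $Q=\omega T_1\approx10^6$. Transmons with angle-evaporated junctions have since reached a time-averaged $Q$ above $2\times10^7$ and a peak value of $2.8\times10^7$ \cite{bahrami}.

Whether NAPA junctions can close this gap depends on the niobium electrode as well as on the dielectrics. With its aluminum in the normal state, a 10~k$\Omega$ NAPA junction has a subgap resistance of only 2.5~M$\Omega$ \cite{sethi}. An ohmic shunt of that size would give $Q\sim10^4$. Sethi \textit{et al.} argued that a hard aluminum gap prevents the subgap states of niobium from absorbing energy, and they left a quantitative theory open. Their argument covers single-electron tunneling. A Cooper pair can still leave the aluminum and enter two subgap states, and this Andreev process has no energy threshold. Its rate depends on the transparencies of the individual conduction channels, which are generally unknown \cite{willsch,lewellen}. The only guarantee on this loss has therefore been the measured $Q\approx10^6$ itself.

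Earlier theory treats neighboring problems. Quasiparticle loss is well understood at lowest order in tunneling \cite{catelani11}, including the effects of gap asymmetry \cite{marchegiani} and of Dynes broadening \cite{catelani12}. The dissipative response of contacts of arbitrary transparency is known for BCS electrodes \cite{kos,pershoguba} and for symmetric contacts with a damping rate \cite{martinrodero}. Andreev conductance is known to be quadratic in the transparency \cite{btk,beenakker}, and it has been used to test barriers for pinholes \cite{greibe}. Closest to our discussion of quasiparticles, Lewellen \textit{et al.}~\cite{lewellen} showed that repeated tunneling \cite{lutchyn} through strong channels weakens the protection given by gap engineering. At higher orders in tunneling, these calculations need the transparencies as an input.

In this work, we eliminate that input. The channels that cause microwave loss also contribute to the dc leakage, so a leakage measurement restricts how lossy the junction can be. We turn this observation into three inequalities: one for uniform niobium, one for arbitrary niobium, and one for nonequilibrium quasiparticles in the aluminum. To our knowledge, all three are new.

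For uniform niobium, the guarantee on the leakage-limited quality factor of NAPA qubits rises from $10^6$ to $2\times10^9$, about seventy times the peak value of Ref.~\cite{bahrami}. We report no new device and do not improve the measured $T_1$ of Ref.~\cite{sethi}, which also contains dielectric loss. All experimental numbers used below are taken from the cited works.

\section{Junction model}
\label{sec:model}

We use a tunnel Hamiltonian and solve it to all orders, as in Ref.~\cite{cuevas}. The aluminum is a set of ideal BCS leads with a hard gap $\DA$. The niobium side has an arbitrary quadratic (Bogoliubov--de Gennes) Hamiltonian and is held at a single potential. The static phase difference is zero, as in a fixed-frequency transmon. The barrier and the niobium are assumed to be the same during the dc measurement and during qubit operation.

Three conductances appear. The normal-state conductance is $\GN=1/R_{\mathrm N}$. The subgap conductance $\Gs=1/R_{\mathrm{sg}}$ is measured at zero bias and temperature $T_{\mathrm{dc}}$, with the aluminum normal and the niobium superconducting. It is a thermal average,
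\begin{equation}
\Gs=\int d\eps\,[-f'(\eps)]\,\mathcal G(\eps),
\label{eq:thermal}
\end{equation}
where $f$ is the Fermi function and $\mathcal G(\eps)$ is the zero-temperature differential conductance averaged over the biases $\pm\eps/e$. Finally, $G(\omega)$ is the real part of the junction admittance at zero temperature, with both electrodes superconducting. We write $G_0=2e^2/h$ and $R_{\mathrm K}=h/e^2$.

We call the niobium \textit{uniform} if every channel ends on a superconductor with the same gap $\DN$ and the same Dynes broadening $\GD$ \cite{dynes}. This is the model with which Ref.~\cite{sethi} parametrizes its dc data. The normalized density of states at the Fermi level is $\gamma=\GD/(\DN^2+\GD^2)^{1/2}$. The barrier need not be uniform: it may have any number of channels, with any transparencies $\mathcal T_n\in(0,1]$.

To obtain explicit constants for uniform niobium, we assume
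\begin{equation}
\begin{gathered}
\Gs\le10^{-2}\min(\GN,G_0),\qquad \hbar\omega\le\DA/8,\\
\DA\le\frac{\DN}{6},\quad \GD\le\frac{\DN}{10},\quad k_{\mathrm B}T_{\mathrm{dc}}\le\frac{\DN}{12}.
\end{gathered}
\label{eq:conditions}
\end{equation}
Both test junctions of Ref.~\cite{sethi} lie in this range. They have a well-resolved niobium gap $\DN\approx1.4$~meV, with $\DA=0.2$~meV and $T_{\mathrm{dc}}=1.3$~K, and $\hbar\omega=21.4~\mu$eV at 5.17~GHz.

\section{Junction leakage and microwave loss}
\label{sec:bounds}

Let us first describe the mechanism, before stating the bounds. For uniform niobium, the zero-energy leakage and the low-frequency loss are exactly (Appendices~\ref{app:dc} and \ref{app:ac})
\begin{align}
\mathcal G(0)&=G_0\sum_n\frac{2(1+\lambda_n\gamma)}{(\lambda_n+\gamma)^2},\label{eq:dc0}\\
G(0)&=G_0\sum_n\frac{2\gamma^2}{\big(\lambda_n+\sqrt{1-\gamma^2}\big)^2},\label{eq:ac0}
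\end{align}
with $\lambda_n=2/\mathcal T_n-1$. Equation~(\ref{eq:dc0}) at $\gamma=0$ and Eq.~(\ref{eq:ac0}) at $\gamma=1$ both reduce to Beenakker's conductance of a normal-metal--superconductor contact, $2G_0\sum_n\mathcal T_n^2/(2-\mathcal T_n)^2$ \cite{beenakker}. The loss is nonzero for every $\gamma>0$, despite the hard aluminum gap.

For small $\gamma$ and $\mathcal T_n$, the leakage is the sum of a single-electron part $G_1=\gamma\GN$ and a two-electron part $G_2\approx G_0\sum_n\mathcal T_n^2/2$. The loss is $\gamma^2G_2=G_1^2G_2/\GN^2$. The dc measurement fixes $G_1+G_2$, and the inequality of arithmetic and geometric means gives
\begin{equation}
G_1^2G_2\le\tfrac{4}{27}(G_1+G_2)^3.
\label{eq:amgm}
\end{equation}
Appendices~\ref{app:dc} and \ref{app:ac} control the corrections from finite transparency, frequency, and measurement temperature. The outcome is our main result: for uniform niobium and any barrier satisfying Eq.~(\ref{eq:conditions}),
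\begin{equation}
\boxed{\,G(\omega)\le\frac{\Gs^3}{6\,\GN^2}\,}.
\label{eq:cubic}
\end{equation}
The constant $1/6$ cannot be lowered below $4/27$. Indeed, equal channels with $\mathcal T_n=\gamma\to0$ have $G_1=2G_2$, and they saturate Eq.~(\ref{eq:amgm}) as $\omega,T_{\mathrm{dc}}\to0$.

The niobium may instead contain normal inclusions, magnetic impurities, or vortices. Let $r(\eps)$ be the reflection matrix for electrons and holes incident from normal aluminum, with $r=1$ for an impenetrable barrier. Suppose that $\hbar\omega\le\DA/2$ and that $\|1-r(\eps)\|\le\eta<1$ for $|\eps|\le\hbar\omega$, where $\|\cdot\|$ is the operator norm. This condition excludes resonances strong enough to bind low-energy states on the aluminum side. In the same energy window, let $\mathcal G_{\max}$ be the maximum of $\mathcal G(\eps)$, and let $D_{\max}$ be the largest probability for an incident mode to be absorbed by the niobium. Appendix~\ref{app:general} shows that, for any such electrode,
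\begin{equation}
G(\omega)\le\tfrac12 C\,D_{\max}\,\mathcal G_{\max}\le C\,R_{\mathrm K}\,\mathcal G_{\max}^2,
\label{eq:quadratic}
\end{equation}
where $C=(1-\eta)^{-4}(1-\hbar\omega/\DA)^{-1}$.

The quadratic dependence cannot be improved without further information. If all of the leakage passes through one weak channel that ends on normal metal, then Eqs.~(\ref{eq:dc0}) and (\ref{eq:ac0}) with $\gamma=1$ give $G(0)\approx R_{\mathrm K}\mathcal G(0)^2/4$.

Between these two cases, each channel may see its own density of states $\gamma_n\le\gamma_{\max}\le1/\sqrt2$. Comparing Eqs.~(\ref{eq:dc0}) and (\ref{eq:ac0}) term by term then gives
\begin{equation}
G(0)\le\gamma_{\max}^2\,\mathcal G(0).
\label{eq:intermediate}
\end{equation}

\section{Coherence of qubits with NAPA junctions}
\label{sec:qubits}

Consider a transmon-like qubit whose inductance is provided by identical junctions, each with critical current $I_{\mathrm c}$ and inductance $L_{\mathrm J}=\hbar/2eI_{\mathrm c}$. A junction with voltage amplitude $V_0$ has peak inductive energy $V_0^2/2\omega^2L_{\mathrm J}$ and dissipates the power $GV_0^2/2$. In the harmonic approximation, the leakage-limited quality factor is therefore
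\begin{equation}
Q_{\mathrm{sg}}=\frac{1}{\omega L_{\mathrm J}G(\omega)}=\frac{2eI_{\mathrm c}}{\hbar\omega\,G(\omega)},
\label{eq:Q}
\end{equation}
for single-junction and double-junction qubits alike.

We take $I_{\mathrm c}$ from the Ambegaokar--Baratoff relation \cite{ab},
\begin{equation}
eI_{\mathrm c}R_{\mathrm N}=\frac{2\DA\DN}{\DA+\DN}\,K_{\mathrm{ell}}\!\left(\frac{\DN-\DA}{\DN+\DA}\right),
\end{equation}
where $K_{\mathrm{ell}}$ is the complete elliptic integral of the first kind, as a function of its modulus. This gives $I_{\mathrm c}R_{\mathrm N}\approx0.67$~mV. For $R_{\mathrm N}=10$~k$\Omega$ it corresponds to $E_{\mathrm J}/h=33$~GHz, close to the 40~GHz that describes the best qubit of Ref.~\cite{sethi}.

\begin{table}[tb]
\caption{\label{tab:Q}Leakage-limited quality factor at 5.17~GHz for qubits made of junctions identical to the two dc test junctions of Ref.~\cite{sethi}. The entries for arbitrary niobium assume $\eta\ll1$ and $\mathcal G_{\max}=\Gs$.}
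\begin{ruledtabular}
\begin{tabular}{lcc}
 & Junction 1 & Junction 2\\ \hline
$R_{\mathrm N}$ (k$\Omega$) & 10 & 20\\
$R_{\mathrm{sg}}$ (M$\Omega$) & 2.5 & 3.5\\ \hline
Ohmic shunt & $1.6\times10^4$ & $1.1\times10^4$\\
Arbitrary Nb, Eq.~(\ref{eq:quadratic}) & $\ge1.3\times10^6$ & $\ge1.3\times10^6$\\
One normal channel & $\approx6\times10^6$ & $\approx6\times10^6$\\
Uniform Nb, Eq.~(\ref{eq:cubic}) & $\ge5.8\times10^9$ & $\ge2.0\times10^9$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:Q} shows the results. For uniform niobium, the leakage-limited $T_1$ exceeds 60~ms for both junctions. No arrangement of pinholes that is compatible with the dc data can change this conclusion.

Inhomogeneous niobium can matter much sooner. A single channel ending on a normal inclusion would produce the observed leakage and limit $Q$ to $6\times10^6$, and the existing qubit data do not exclude this. According to Eq.~(\ref{eq:intermediate}), however, the low-frequency loss can push $Q_{\mathrm{sg}}$ below $2.8\times10^7$ only if the local density of states reaches about 2\% of its normal value somewhere in the junction.

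Equation~(\ref{eq:quadratic}) also provides fabrication targets. For junction~1, $Q_{\mathrm{sg}}\ge2.8\times10^7$ is guaranteed if $D_{\max}\le10^{-3}$, as is the case when the present leakage is shared equally by six or more normal channels. It is guaranteed for any spatial distribution if $1/\mathcal G_{\max}\ge12$~M$\Omega$. The ohmic model would demand 4.5~G$\Omega$.

These targets refer to $\mathcal G_{\max}$. A measurement at 1.3~K averages over energies well above $\hbar\omega$, so it determines $\mathcal G_{\max}$ only if the leakage has no narrow spectral features. This could be tested at millikelvin temperatures, with the aluminum driven normal by a small magnetic field. Equation~(\ref{eq:cubic}) already accounts for the thermal average.

We next turn to the effect of the large gap asymmetry on quasiparticle tunneling, a second question raised in Ref.~\cite{sethi}. Let the aluminum contain quasiparticles with occupation $n(E)$ and normalized density
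\begin{equation}
x_{\mathrm{qp}}=\frac{2}{\DA}\int_{\DA}^\infty dE\,\nu(E)\,n(E),
\label{eq:xqp}
\end{equation}
where $\nu(E)=E/(E^2-\DA^2)^{1/2}$. They can absorb the qubit energy either by entering the subgap states of niobium or by reflecting inelastically. The two rates are controlled by $G_1$ and $G_2$, respectively, so the dc leakage again bounds their sum. Suppose that the niobium is uniform and cold, that Eq.~(\ref{eq:conditions}) holds, and that $n(E)=0$ for $E+\hbar\omega>\DN/3$. Appendix~\ref{app:qp} shows that the added qubit decay rate obeys
\begin{equation}
\frac{\Gamma_\downarrow}{\omega}\le\frac34\,\frac{\DA\Gs}{eI_{\mathrm c}}\,x_{\mathrm{qp}}.
\label{eq:qp}
\end{equation}

The right-hand side is $9.0\times10^{-4}x_{\mathrm{qp}}$ for junction~1 and $1.3\times10^{-3}x_{\mathrm{qp}}$ for junction~2. A symmetric aluminum junction with cold quasiparticles has $\Gamma_\downarrow/\omega=(x_{\mathrm{qp}}/\pi)(2\DA/\hbar\omega)^{1/2}=1.38\,x_{\mathrm{qp}}$ \cite{catelani11}. At equal density, the suppression is thus at least a factor of $10^3$, for any energy distribution extending up to 0.24~meV above the aluminum gap. For present gap-engineered all-aluminum junctions, Ref.~\cite{lewellen} predicts a suppression between about $10^2$ and more than $10^4$, depending on the strongest channel. Equation~(\ref{eq:qp}) does not exceed the upper end of that range, but it needs no knowledge of the channels.

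The bounds are statements about the model of Sec.~\ref{sec:model}. They do not cover dielectric loss, loss in the bulk of the films, interactions among subgap states, or heating of those states. For two further omissions we can offer order-of-magnitude estimates only. First, coherent diffusion in the electrodes \cite{hekking} adds about $\GN^2R_{\mathrm s}$ to $G_2$, where $R_{\mathrm s}$ is the spreading resistance. For $R_{\mathrm s}\lesssim1~\Omega$ this is well below the value $\Gs/3$ of the extremal barrier. Second, a residual density of states $\gamma_{\mathrm{Al}}$ in the aluminum adds a loss of about $\gamma_{\mathrm{Al}}\Gs$. This stays below Eq.~(\ref{eq:cubic}) if $\gamma_{\mathrm{Al}}\lesssim10^{-6}$, a level reached in other aluminum junctions \cite{saira} but not yet verified in NAPA junctions.

\section{Conclusions}

In conclusion, we bounded the tunneling loss of a junction with one hard-gap electrode by its dc leakage. The bound is cubic in the leakage for a uniform Dynes electrode and quadratic for an arbitrary electrode, and neither exponent can be improved. If the niobium in existing NAPA junctions is uniform, their leakage permits quality factors of at least $2\times10^9$, and their gap asymmetry suppresses quasiparticle-induced decay at least a thousandfold. Spectrally smooth leakage can keep these qubits below today's best transmons only if it is concentrated in a few modes. A fivefold reduction of the leakage would remove that possibility as well.

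\appendix

\section{Linear response}
\label{app:response}

We use the spinor $\Psi=(c_\uparrow,c_\downarrow,c_\downarrow^\dagger,-c_\uparrow^\dagger)$, with Pauli matrices $\tau_i$ in electron--hole space. The Hamiltonian is $\frac12\Psi^\dagger H\Psi$, where
\begin{equation}
H=H_{\mathrm{Al}}+H_{\mathrm{Nb}}+\big(w\,e^{i\varphi\tau_z/2}j^\dagger+\mathrm{H.c.}\big).
\end{equation}
The maps $j$ and $w$ take the channel space into the aluminum and niobium, respectively, and commute with $\tau_z$. We normalize $j$ so that
\begin{align}
g(\eps)&=j^\dagger\frac{1}{\eps+i0-H_{\mathrm{Al}}}j
=-\frac{\eps+\DA\tau_x}{\sqrt{\DA^2-(\eps+i0)^2}},\\
K(\eps)&=w^\dagger\frac{1}{\eps+i0-H_{\mathrm{Nb}}}w,
\end{align}
where the second line defines $K$. The spectral matrices $A=i(K-K^\dagger)/2$ and $a=i(g-g^\dagger)/2$ are positive semidefinite.

For an eigenstate $\Phi$ of $H$ at $\varphi=0$, define the contact amplitudes $\psi=w^\dagger\Phi$ and $\chi=j^\dagger\Phi$. They satisfy the Lippmann--Schwinger equations
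\begin{equation}
\psi=\psi_0+K\chi,\qquad \chi=\chi_0+g\psi.
\label{eq:LS}
\end{equation}
States incident from the niobium have $\chi_0=0$ and total weight $\pi\sum\psi_0\psi_0^\dagger\,\delta(\eps-\eps_\Phi)=A$. States incident from the aluminum have $\psi_0=0$ and total weight $a$. Wherever $1-Kg$ is invertible, no bound state has amplitude at the contact. Invertibility is verified below at all energies used.

A drive $\varphi=\varphi_0\cos\omega t$ has voltage amplitude $V_0=\hbar\omega\varphi_0/2e$ and perturbs $H$ by $\varphi J/2$, with matrix elements
\begin{equation}
J_{21}=i\big(\psi_2^\dagger\tau_z\chi_1-\chi_2^\dagger\tau_z\psi_1\big).
\label{eq:J}
\end{equation}
The golden rule, with a factor $1/2$ for the doubling of states, gives the absorbed power
\[
\frac{\pi\omega\varphi_0^2}{16}\sum_{1,2}|J_{21}|^2(f_1-f_2)\,\delta(\eps_2-\eps_1-\hbar\omega).
\]
Equating this to $GV_0^2/2$ yields
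\begin{align}
G(\omega)&=\frac{e^2}{h}\int d\eps\,\frac{f(\eps)-f(\eps')}{\hbar\omega}\,W(\eps,\eps'),\label{eq:kubo}\\
W&=\pi^2\sum_{1,2}|J_{21}|^2\,\delta(\eps-\eps_1)\,\delta(\eps'-\eps_2).
\end{align}
In the appendices, a prime denotes evaluation at $\eps'=\eps+\hbar\omega$. At zero temperature, $G(\omega)$ is $e^2/h$ times the average of $W$ over $-\hbar\omega<\eps<0$.

Inside the aluminum gap, $g$ is Hermitian and $a=0$. Hence $\chi=g\psi$ and $\psi=(1-Kg)^{-1}\psi_0$, so that
\begin{equation}
\begin{gathered}
W=\Tr\big[V\mathcal AV^\dagger\mathcal A'\big],\qquad V=\tau_zg-g'\tau_z,\\
\mathcal A=(1-Kg)^{-1}A\,(1-gK^\dagger)^{-1}.
\end{gathered}
\label{eq:W}
\end{equation}

For normal aluminum, $g=-i$ and the reflection matrix is $r=(1-iK)(1+iK)^{-1}$. The differential conductance at bias $\eps/e$ is $(e^2/h)\Tr(1-r_{ee}^\dagger r_{ee}+r_{he}^\dagger r_{he})$ \cite{btk,beenakker}. By particle--hole symmetry, its even part is
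\begin{align}
\mathcal G(\eps)&=\frac{e^2}{2h}\Tr\big(1-\tau_zr^\dagger\tau_zr\big)\nonumber\\
&=\frac{e^2}{2h}\Tr\big(D+2r_{he}^\dagger r_{he}+2r_{eh}^\dagger r_{eh}\big),
\label{eq:btk}
\end{align}
where $D=1-rr^\dagger\ge0$. The eigenvalues of $D$ are the absorption probabilities. In particular, $\mathcal G\ge0$ at all energies.

\section{Dc leakage for uniform niobium}
\label{app:dc}

For uniform niobium the problem separates into channels, each with two identical spin sectors. We work in the eigenbasis $\tau_x=\pm1$, whose two vectors are exchanged by $\tau_z$. In each sector $K=x\tau_zg_{\mathrm{Nb}}\tau_z$, where $x\in(0,1]$ is the coupling and $g_{\mathrm{Nb}}$ follows from $g$ by $\DA\to\DN$ and $\eps\to z=\eps+i\GD$. Thus
\begin{equation}
\begin{gathered}
g=\operatorname{diag}(-p,\,1/p),\qquad K=x\operatorname{diag}(1/q,\,-q),\\
p=\sqrt{\frac{\DA+\eps}{\DA-\eps}},\qquad q=\sqrt{\frac{\DN+z}{\DN-z}}=\rho e^{i\beta},
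\end{gathered}
\label{eq:diag}
\end{equation}
with $0\le\beta\le\pi/2$. With both electrodes normal, $K=-ix$. This gives $\mathcal T=4x/(1+x)^2$ and $\lambda=(x+1/x)/2$.

Define $\sigma=\sin\beta$ and $\mu=(\rho+1/\rho)/2\ge1$. The niobium density of states is $N=\mu\sigma$, and $A=x\sigma\operatorname{diag}(1/\rho,\rho)$. For $|\eps|\le\DN/2$ we have $\tan2\beta=2\GD\DN/(\DN^2-\eps^2-\GD^2)$. The angle $\beta$ therefore grows with $|\eps|$, starting from $\sin\beta=\gamma$. Using also $\sin\beta\le\frac12\tan2\beta$, we obtain
\begin{equation}
\gamma\le\sigma\le\frac{\GD\DN}{\DN^2-\eps^2-\GD^2},\qquad
\rho^{\pm2}\le\frac{\DN+|\eps|}{\DN-|\eps|}.
\label{eq:dynes}
\end{equation}

The eigenvalues of $r$ are $r_+=(q-ix)/(q+ix)$ and $r_-=(1+ixq)/(1-ixq)$. By Eq.~(\ref{eq:btk}), one channel contributes
\begin{align}
\frac{\mathcal G_n}{G_0}&=\operatorname{Re}(1-r_+r_-^*)\nonumber\\
&=\operatorname{Re}\frac{2i\mu}{\sqrt{\lambda^2-1}\cos\beta+i(\mu+\lambda\sigma)}\nonumber\\
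&=\frac{2\,[1+\lambda N+(\mu^2-1)]}{(\lambda+N)^2+(\mu^2-1)(1-\sigma^2)}.
\end{align}
At $\eps=0$, where $\mu=1$, this is Eq.~(\ref{eq:dc0}). Since $(\lambda+N)^2\ge1+\lambda N$, dropping both terms proportional to $\mu^2-1$ cannot increase the ratio. For $N\le1$ it follows that
\begin{align}
\frac{\mathcal G_n}{G_0}&\ge\frac{2(1+\lambda N)}{(\lambda+N)^2}\nonumber\\
&=N\mathcal T+\frac{2\,[1-N^3+\lambda(1+N-2N^2)]}{(1+\lambda)(\lambda+N)^2}\nonumber\\
&\ge N\mathcal T+\frac{2(1-N^2)}{(\lambda+N)^2}.
\label{eq:lower}
\end{align}

We now apply the conditions in Eq.~(\ref{eq:conditions}). The window $|\eps|\le\DN/2$ carries a weight of at least $\tanh3>0.995$ in Eq.~(\ref{eq:thermal}), and the remainder of the integral is nonnegative. In this window, Eq.~(\ref{eq:dynes}) gives $\mu\le2/\sqrt3$ and $\gamma\le N\le1.57\,\GD/\DN<1$. The first term of Eq.~(\ref{eq:lower}) then gives $\Gs\ge0.995\gamma\GN$. Hence $\GD/\DN\le0.0101$, and $N\le0.016$ throughout the window. Keeping both terms,
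\begin{equation}
\frac{\Gs}{0.995}\ge\gamma\GN+G_0\sum_n\frac{2(1-0.016^2)}{(\lambda_n+0.016)^2}.
\end{equation}
Because $\Gs\le10^{-2}G_0$, every channel has $\lambda_n>14$ and thus $x_n\le0.036$. Therefore
\[
\frac{2}{(\lambda_n+0.016)^2}=\frac{8x_n^2}{(1+x_n^2+0.032x_n)^2}\ge\frac{8x_n^2}{1.005}.
\]
With the precise definitions $G_1=\gamma\GN$ and $G_2=8G_0\sum_nx_n^2$, we conclude that
\begin{equation}
G_1+G_2\le1.011\,\Gs.
\label{eq:budget}
\end{equation}

\section{Microwave loss for uniform niobium}
\label{app:ac}

From Eq.~(\ref{eq:diag}),
\begin{equation}
1-Kg=\operatorname{diag}(1+xp/q,\;1+xq/p).
\label{eq:denominator}
\end{equation}
Inside the aluminum gap, $p>0$ and $\operatorname{Re}q>0$. Both entries therefore have modulus at least one, and the diagonal entries of $\mathcal A$ satisfy $\mathcal A_\pm\le A_\pm$. The vertex acts as $V|+\rangle=-(p+1/p')|-\rangle$ and $V|-\rangle=(1/p+p')|+\rangle$. Including both spin sectors, one channel contributes
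\begin{equation}
W_n=2\big[(p+1/p')^2\mathcal A_+\mathcal A_-'+(1/p+p')^2\mathcal A_-\mathcal A_+'\big]
\end{equation}
to Eq.~(\ref{eq:W}). As $\omega\to0$, we have $p=p'=1$ and $\mathcal A_\pm=\gamma/[2(\lambda+\sqrt{1-\gamma^2})]$, which gives Eq.~(\ref{eq:ac0}).

At finite frequency, $|\eps|,|\eps'|\le\DA/8\le\DN/48$. Equation~(\ref{eq:dynes}) gives $\sigma,\sigma'\le1.001\gamma$ and $(\rho'/\rho)^{\pm1}\le49/47$. In addition,
\begin{align}
&(p+1/p')^2+(1/p+p')^2\nonumber\\
&\qquad\le2\big(p^2+p^{-2}+p'^2+p'^{-2}\big)\le8\times\tfrac{65}{63}.
\end{align}
Since $1.001^2\times\frac{49}{47}\times\frac{65}{63}<1.08$, we have $W_n\le1.08\times16\gamma^2x_n^2$. Equation~(\ref{eq:kubo}) becomes
\begin{equation}
G(\omega)\le1.08\,\gamma^2G_2=1.08\,\frac{G_1^2G_2}{\GN^2}.
\end{equation}
Equations~(\ref{eq:amgm}) and (\ref{eq:budget}) now prove Eq.~(\ref{eq:cubic}), because $1.08\times1.011^3\times\frac4{27}<\frac16$.

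\section{Arbitrary niobium electrode}
\label{app:general}

Write $\eps=\DA\sin\theta$ and introduce the Andreev reflection matrix of the aluminum,
\begin{equation}
u=-(1-ig)(1+ig)^{-1}=-ie^{i\theta}\tau_x.
\end{equation}
Direct multiplication verifies the identities
\begin{align}
2(1-Kg)&=(1+iK)(1-ru)(1+ig),\\
4A&=(1+iK)\,D\,(1+iK)^\dagger,\\
2iV&=(1-ig')\big(\tau_z-u'^\dagger\tau_zu\big)(1+ig).
\end{align}
Moreover, $\tau_z-u'^\dagger\tau_zu=(1+e^{i(\theta-\theta')})\tau_z$. Substitution into Eq.~(\ref{eq:W}) expresses the loss exactly through the reflection matrix that governs the dc measurement:
\begin{equation}
\begin{gathered}
W=\cos^2\!\Big(\frac{\theta'-\theta}{2}\Big)\Tr\big[\tau_zB\tau_zB'\big],\\
B=(1-ru)^{-1}D\,(1-u^\dagger r^\dagger)^{-1}.
\end{gathered}
\end{equation}

The singular values of $1-u$ are $[2(1\pm\eps/\DA)]^{1/2}$, and they are at least one for $|\eps|\le\DA/2$. Since $\|(1-ru)-(1-u)\|\le\eta$, the smallest singular value of $1-ru$ is at least
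\begin{equation}
m=(1-\eta)\sqrt{2(1-|\eps|/\DA)}>0.
\end{equation}
This also shows that $1-Kg$ is invertible. Both $B$ and $B'$ are positive semidefinite, so
\begin{equation}
W\le\|B\|\Tr B'\le\frac{\|D\|\Tr D'}{m^2m'^2}.
\end{equation}
In the integration range $|\eps|+|\eps'|=\hbar\omega$, which gives $m^2m'^2\ge4/C$. Equation~(\ref{eq:btk}) gives $\|D\|\le\Tr D\le2R_{\mathrm K}\mathcal G$ at each energy. Inserting these estimates into Eq.~(\ref{eq:kubo}), with $D_{\max}=\max\|D\|$, proves both inequalities in Eq.~(\ref{eq:quadratic}).

\section{Quasiparticles in the aluminum}
\label{app:qp}

The qubit decay rate is $\Gamma_\downarrow=\omega^2L_{\mathrm J}G_\downarrow$, where $G_\downarrow$ follows from Eq.~(\ref{eq:kubo}) by replacing $f_1-f_2$ with $f_1(1-f_2)$. The quasiparticles occupy states incident from the aluminum. We count each transition together with its particle--hole partner and use $1-f_2\le1$. Their contribution then obeys
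\begin{equation}
G_\downarrow\le\frac{G_0}{\hbar\omega}\int_{\DA}^\infty dE\,n(E)\,W_{\mathrm{qp}}(E,E+\hbar\omega),
\label{eq:Gdown}
\end{equation}
where $W_{\mathrm{qp}}$ is $W$ restricted to these initial states.

Above the aluminum gap, $p=iP$ with $P=[(E+\DA)/(E-\DA)]^{1/2}$. Thus $a=\operatorname{diag}(P,1/P)$, $P+1/P=2\nu$, and $1<P'<P$. Both $p/q$ and $q/p$ still have nonnegative real parts. The entries of Eq.~(\ref{eq:denominator}) therefore have modulus at least one and can be omitted in an upper bound. For energies between zero and $\DN/3$, Eq.~(\ref{eq:dynes}) gives $\rho\le\sqrt2$ and $\sigma\le1.126\gamma$, and $\rho\ge1$ there. Hence $A_\pm'\le1.593\gamma x$ and $x\rho\le b$, with $b=0.051$.

Let the initial state have $\tau_x=s$. If the final state is incident from the niobium, Eqs.~(\ref{eq:LS}) and (\ref{eq:J}) give $J_{21}=i\psi_2^*\chi_1(1-g_{-s}'^{\,*}K_s)$. Here $|g_-'K_+|\le b$ and $|g_+'K_-|\le bP$. The contribution per spin sector is at most
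\begin{align}
&1.593\,\gamma x\big[P(1+b)^2+(1+bP)^2/P\big]\nonumber\\
&\qquad\le1.593\,\gamma x\,(1+b)(1+2b)(P+1/P)\nonumber\\
&\qquad\le1.85\,\gamma x\times2\nu,
\end{align}
where we used $(1+bP)^2\le(1+b)(1+bP^2)$.

If the final state is incident from the aluminum, then $J_{21}=i\chi_2^*\chi_1(K_{-s}'^{\,*}-K_s)$, with $|K_{-s}'^{\,*}-K_s|\le(1+\sqrt2)x$. The contribution per spin sector is at most
\begin{equation}
5.83\,x^2\,(P/P'+P'/P)\le5.83\,x^2\times2\nu.
\end{equation}

We sum over spins and channels, and use $4x_n\le1.036^2\,\mathcal T_n$ and Eq.~(\ref{eq:budget}):
\begin{equation}
W_{\mathrm{qp}}\le\frac{4\nu}{G_0}\big(0.50\,G_1+0.73\,G_2\big)\le\frac{3\nu\,\Gs}{G_0}.
\end{equation}
Equations~(\ref{eq:xqp}) and (\ref{eq:Gdown}) give $G_\downarrow\le\frac32\Gs x_{\mathrm{qp}}\DA/\hbar\omega$, which is Eq.~(\ref{eq:qp}).

\end{document}
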